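\documentclass[a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\ts}{{\mathsf t}}
\newcommand{\us}{{\mathsf u}}
\newcommand{\zs}{{\mathsf z}}
\newcommand{\ls}{{\mathsf l}}
\newcommand{\Ds}{{\mathsf D}}

\title[Quasistatic evolution with large friction]
{Quasistatic evolution in frictional contact with an arbitrary friction coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

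\begin{document}

\begin{abstract}
We study the quasistatic contact of a linearly elastic body with Coulomb friction. The classical existence theorems require a smallness condition on the friction, and continuous solutions may fail to exist without it. We remove this condition for three standard models: normal compliance, Signorini contact with nonlocal friction, and Signorini contact with the exact Coulomb law for finitely many degrees of freedom. The evolutions are limits of viscous approximations. They may jump, and they satisfy an exact energy balance. The dissipation vanishes with the contact pressure, so it controls no norm of the velocity. We prove that the viscous solutions are nevertheless uniformly H\"older continuous, with the optimal exponent $1/2$, when time is rescaled by means of the dissipated energy.
\end{abstract}

\maketitle

{\small\noindent{\bf Keywords:} Coulomb friction, quasistatic evolution, normal compliance, Signorini condition, rate-independent processes, vanishing viscosity.}

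\tableofcontents

\section{Introduction}

In contact mechanics {\em Coulomb's law\/} states that the tangential force between two bodies cannot exceed a multiple $\mu$ of the contact pressure, and that slip occurs only when this bound is attained. Since slip modifies the pressure, it may lower the threshold that resists it. For large $\mu$ this feedback acts as a form of softening, although the elastic energy is convex.

Let the body occupy a bounded connected Lipschitz open set $\Om\subset\R^d$, $d=2,3$, with outer normal $n$. Its boundary is divided into a clamped part $\Ga_0$ of positive measure, a loaded part $\Ga_1$, and a part $\Ga$ which faces an obstacle at distance $g\ge0$. The subscripts $n$ and $\tau$ denote the normal and tangential components of the displacement $u$ and of the traction $\sigma n$. In strong form the {\em quasistatic\/} problem is given by the following conditions:
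\begin{itemize}
\item[(sf1)] elasticity and equilibrium: $\sigma={\mathbb C}Eu$ and $-{\rm div}\,\sigma=f$ in $\Om$;
\item[(sf2)] boundary conditions: $u=0$ on $\Ga_0$ and $\sigma n=f_1$ on $\Ga_1$;
\item[(sf3)] a contact condition relating $\sigma_n$ and $u_n$ on $\Ga$;
\item[(sf4)] stress constraint: $|\sigma_\tau|\le F$ on $\Ga$;
\item[(sf5)] slip rule: $\sigma_\tau\cdot\dot u_\tau=-F|\dot u_\tau|$ on $\Ga$.
\end{itemize}
Here $Eu$ is the linearized strain, and the loads $f$, $f_1$ depend on time. We consider three choices of the contact condition and of the {\em friction bound\/} $F$.
\begin{itemize}
\item[(NC)] {\it Normal compliance\/} \cite{OM}: $-\sigma_n=c\,((u_n-g)^+)^{m_0}$ and $F=\mu\,((u_n-g)^+)^{m}$, with $m_0,m\ge1$. For $m=m_0$ this is Coulomb's law with coefficient $\mu/c$.
\item[(SN)] {\it Signorini contact with nonlocal friction\/} \cite{Duv}: $u_n\le g$, $\sigma_n\le0$, $\sigma_n(u_n-g)=0$, and $F$ is $\mu$ times a local average of the pressure $-\sigma_n$.
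\item[(SD)] {\it Signorini contact for a discrete structure\/}, such as a finite element model: the same unilateral conditions and the exact law $F=\mu|\sigma_n|$ hold at each of finitely many nodes.
\end{itemize}

For these models a single load step can be solved for every $\mu$. The existence theorems for the evolution, on the contrary, require a smallness condition on the friction coefficient or on the data. We refer to \cite{And91} and \cite{KMS} for (NC), to \cite{CPR} for (SN), and to the review \cite{AK}, which also covers (SD). The restriction can be dropped for (NC) if the body is viscoelastic \cite{RSS}. In the elastic case it cannot simply be dropped: the examples with one contact node in \cite{Kla} and \cite{MMG} have no continuous solution. For such a system with two degrees of freedom, discontinuous solutions were studied in \cite{MMG} and \cite{MSGM}, where the jumps are filled in by dissipative paths. To our knowledge it has remained open whether evolutions of this kind exist for every $\mu$ for an elastic continuum, or even for a general discrete structure.

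We answer this question affirmatively for the three models, with no restriction on the size of the friction coefficient or of the loads (Theorem~\ref{thm:models}).

We follow the strategy of Dal Maso, DeSimone, Mora, and Morini \cite{DDMM} for plasticity with softening. There the flow rule is replaced by a viscous law, in which the rate is $1/\e$ times the excess of the force over its projection onto the admissible set. This problem is well posed however strong the softening is, and it is equivalent to a modified stress constraint together with an energy equality. Quasistatic evolutions are obtained from these two conditions as $\e\to0$, and in the example of \cite[Section~7]{DDMM} the jumps are determined by a fast dynamics. In our case the admissible set depends on the state, and the regularized problem is an ordinary differential equation
$$
\e\dot u_\e(t)=N(\ell(t),u_\e(t))
$$
in a Hilbert space, where $\ell$ is the load and $N$ is the excess force. For (NC) it describes a Kelvin--Voigt body with small viscosity.

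The obstacle to the limit $\e\to0$ in \cite{DDMM} is oscillation in space. Here this is excluded by the compactness of the trace operator, and the difficulty is {\em oscillation in time\/}. The energy equality bounds the dissipation $\int\!\!\int_\Ga F|\dot u_\tau|\,dx\,dt$, but $F$ vanishes outside the contact zone, which is unknown and moves. A point may therefore detach, slide at no cost, and land elsewhere. The vanishing viscosity results of \cite{DDMM}, \cite{EM}, \cite{MZ}, \cite{MRS}, and \cite{BFM} all use a dissipation which controls a fixed norm of the rate, and they do not apply. A degenerate dissipation occurs also for singularly perturbed gradient flows \cite{ARS}, but there the equilibria are critical points of the energy, which is not the case in the presence of friction.

The new ingredient is Theorem~\ref{thm:holder}, which gives
$$
\|u_\e(t_2)-u_\e(t_1)\|^2\le C\Big(t_2-t_1+\int_{t_1}^{t_2}\|\dot\ell\|\,dt+\hbox{energy dissipated in }[t_1,t_2]\Big)
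$$
with $C$ independent of $\e$. We show that a displacement of size $h$ can be almost free of dissipation only if the contact pressure (or the penetration) is comparable to $h$ on a set whose measure is bounded below. If the estimate failed, one single state would have this property for a large number of widely separated values of $h$. This is impossible, because $\Ga$ has finite measure.

In Section~\ref{sec:qs} we deduce the existence of a limit curve in a rescaled time, in the spirit of \cite{MSGM} and \cite{EM}. It satisfies the stress constraint outside the jumps, the slip rule in the sense of Stieltjes integrals, and an energy balance (Theorems~\ref{thm:main} and~\ref{thm:real}). Wherever it is absolutely continuous in the original time, it is a solution in the usual sense. For $m>1$ it has finite length (Proposition~\ref{prop:bv}); we do not know whether this is always so for $m=1$. Section~\ref{sec:models} applies these results to the three models. Section~\ref{sec:ex} shows by an example that jumps are unavoidable and that the exponent in the estimate is optimal.

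We do not treat the pointwise Coulomb law for a continuum in contact with a rigid obstacle. For that problem the evolution is known to exist for small $\mu$ \cite{And00}, and a single load step has been solved for every $\mu$ in plane isotropic elasticity \cite{BI}. Our constants are not uniform in the limits which lead to it.

\section{Notation and preliminary results}

\subsection{Mathematical preliminaries}
We first fix the notation.

\medskip\noindent{\bf Spaces.}
Throughout the paper $H$ and $Y$ are separable real Hilbert spaces, identified with their duals. The elements of $Z:=Y{\times}H$ are written as $z=(\ell,u)$, and $\|z\|:=\|\ell\|+\|u\|$. Moreover, $\Ga$ is a finite measure space. The measure of $B\subset\Ga$ is denoted by $|B|$, and the $L^r$ norm by $\|\cdot\|_r$. The letter $L$ denotes a common Lipschitz constant, on the bounded set under consideration, for the maps introduced below.

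\medskip\noindent{\bf Stieltjes integrals.}
Let $\zs=(\ls,\us)\colon[a,b]\to Z$ be continuous, and let $\Phi\colon Z{\times}H\to\R$ be positively one-homogeneous in the second variable. We set
\begin{equation}\label{stieltjes}
\int_a^b\Phi(\zs;d\us):=\lim_{|\pi|\to0}\sum_{i}\Phi\big(\zs(s_i);\us(s_{i+1})-\us(s_i)\big),
\end{equation}
if the limit exists and is finite. Here $\pi$ runs over all partitions $a=s_0<\dots<s_p=b$, and $|\pi|$ is the mesh. This notion is invariant under increasing homeomorphisms of the parameter. All functions $\Phi$ used below satisfy
$$
|\Phi(z;v)-\Phi(z';v')|\le C(\|z-z'\|\|v\|+\|v-v'\|)
$$
for $z,z'$ in a bounded set. If $\us$ is absolutely continuous, \eqref{stieltjes} then equals $\int_a^b\Phi(\zs;\us')\,ds$, since the derivatives of the piecewise affine interpolants converge to $\us'$ in $L^1$.

\medskip\noindent{\bf Pointwise oscillations.}
We shall use Kolmogorov's chaining argument in the following form.

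\begin{lemma}\label{lm:chain}
Let $2<q<\infty$ and let $\varphi\colon[a,b]\to L^q(\Ga)$ satisfy $\|\varphi(s)-\varphi(s')\|_q\le h\,(|s-s'|/(b-a))^{1/2}$ for all $s,s'$. Then there exists $O\in L^q(\Ga)$, with $\|O\|_q\le C_qh$, such that for every $s\in[a,b]$ we have $|\varphi(s)-\varphi(a)|\le O$ a.e.\ in $\Ga$.
\end{lemma}

\begin{proof}
Let $O_j$ be the pointwise maximum of the absolute values of the increments of $\varphi$ over the $2^j$ dyadic subintervals of generation $j$. Then $\|O_j\|_q\le2^{j/q-j/2}h$, so that $O:=\sum_{j\ge0}O_j$ satisfies the bound on the norm. If $s$ is a dyadic point, $[a,s]$ is a union of dyadic intervals, at most one for each generation. This gives the inequality for dyadic $s$, and the general case follows by continuity.
\end{proof}

\subsection{Mechanical preliminaries}\label{sub:mech}
The following assumptions are in force until the end of Section~\ref{sec:qs}. They are checked for (NC), (SN), and (SD) in Section~\ref{sec:models}.

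\medskip\noindent{\bf The energy.}
The variable $u\in H$ is the displacement and $\ell\in Y$ is the load. The energy $\W\in C^1(Z)$ has a derivative which is Lipschitz continuous on bounded sets. The {\it driving force\/} is $\xi(z):=-\partial_u\W(z)$. We assume that, for some $\alpha>0$ and $C>0$,
\begin{gather}
\langle\xi(\ell,u)-\xi(\ell,u'),u-u'\rangle\le-\alpha\|u-u'\|^2,\label{mon}\\
\|\partial_\ell\W(z)\|\le C(1+\|z\|).\label{power}
\end{gather}
By \eqref{mon} we have
\begin{equation}\label{convex}
\tfrac\alpha2\|u'-u\|^2\le\W(\ell,u')-\W(\ell,u)+\langle\xi(\ell,u),u'-u\rangle.
\end{equation}

\medskip\noindent{\bf The slip and the friction bound.}
We fix two exponents with
\begin{equation}\label{exponents}
m\ge1,\qquad m+1<q<\infty.
\end{equation}
The tangential displacement is given by a bounded linear map $\gamma\colon H\to L^q(\Ga;\R^d)$, which is compact as a map into $L^r(\Ga;\R^d)$ for every $r<q$. The friction bound is
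$$
F(z):=\mu\,G(z)^m,
$$
where $\mu\in L^\infty(\Ga)$ is nonnegative and $G\colon Z\to L^q(\Ga)$ is nonnegative and Lipschitz continuous on bounded sets. We assume no smallness of $\mu$ and no positive lower bound for $G$. The {\it frictional power\/} is
$$
\RR(z;v):=\int_\Ga F(z)\,|\gamma v|\,dx.
$$
By H\"older's inequality $F$ is Lipschitz continuous from bounded sets into $L^{q/m}(\Ga)$. Hence, for $z,z'$ in a bounded set,
\begin{equation}\label{Rlip}
|\RR(z;v)-\RR(z;v')-\RR(z';v)+\RR(z';v')|\le L\|z-z'\|\|v-v'\|.
\end{equation}

\medskip\noindent{\bf Admissible forces.}
The exponent conjugate to $q/m$ is smaller than $q$, so the adjoint $\gamma^*\colon L^{q/m}(\Ga;\R^d)\to H$ is compact. The set of forces which friction can balance is
$$
K(z):=\{\gamma^*\vartheta:|\vartheta|\le F(z)\hbox{ a.e.\ in }\Ga\}.
$$
It is convex and compact, and its support function is $\RR(z;\cdot)$. For $z$ in a bounded set, all sets $K(z)$ lie in one compact convex set. The {\it excess force\/} and its norm are
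$$
N(z):=\xi(z)-P_{K(z)}\xi(z),\qquad\delta(z):=\|N(z)\|,
$$
where $P_{K(z)}$ is the projection onto $K(z)$. We call $z$ {\it stable\/} if $\delta(z)=0$; this is the abstract form of (sf4). As in \cite{MRS}, frictional and viscous effects are combined in
$$
\PP(z;v):=\RR(z;v)+\delta(z)\|v\|.
$$

\begin{lemma}\label{lm:N}
The map $N$ is Lipschitz continuous on bounded sets. For all $z\in Z$ and $v\in H$
\begin{equation}\label{fenchel}
\langle\xi(z),v\rangle\le\PP(z;v),\qquad\langle\xi(z),N(z)\rangle=\PP(z;N(z))\ge\delta(z)^2.
\end{equation}
\end{lemma}

\begin{proof}
The point $\xi(z)-N(z)$ belongs to $K(z)$, and $N(z)$ is normal to $K(z)$ at this point. Therefore
\begin{equation}\label{normal}
\langle\xi(z)-N(z),v\rangle\le\RR(z;v),\qquad\hbox{with equality for }v=N(z).
\end{equation}
This gives \eqref{fenchel}. It also gives
$$
\langle\xi(z)-N(z),N(z')-N(z)\rangle\le\RR(z;N(z'))-\RR(z;N(z)).
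$$
We add the same inequality with $z$ and $z'$ exchanged. By \eqref{Rlip} we obtain $\|N(z)-N(z')\|\le\|\xi(z)-\xi(z')\|+L\|z-z'\|$.
\end{proof}

\medskip\noindent{\bf The data.}
We fix $\ell\in W^{1,1}_{loc}([0,+\infty);Y)$ and $u_0\in H$, and we set $\Lambda(t):=\int_0^t\|\dot\ell\|\,dt'$. A {\it classical solution\/} on an interval is an absolutely continuous function $u$ such that, with $z:=(\ell,u)$, for a.e.\ $t$
\begin{equation}\label{vi}
\langle\xi(z),v-\dot u\rangle\le\RR(z;v)-\RR(z;\dot u)\qquad\hbox{for every }v\in H.
\end{equation}
By homogeneity, \eqref{vi} holds if and only if $z$ is stable and $\langle\xi(z),\dot u\rangle=\RR(z;\dot u)$.

\section{Regularized evolution}

\subsection{Definition and properties}
The following is the counterpart of the regularized flow rule of \cite{DDMM}.

\begin{definition}
Let $\e>0$. A {\em solution of the $\e$-regularized problem\/} is a function $u_\e\in C^1([0,+\infty);H)$ such that, with $z_\e:=(\ell,u_\e)$,
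\begin{equation}\label{reg}
\e\dot u_\e(t)=N(z_\e(t)),\qquad u_\e(0)=u_0.
\end{equation}
\end{definition}

By \eqref{normal}, $N(z_\e)/\e$ is the unique velocity which satisfies \eqref{vi} with $\xi$ replaced by $\xi-\e\dot u_\e$. Thus \eqref{reg} is the friction problem with an additional viscous force.

\begin{theorem}\label{thm:reg}
For every $\e>0$ problem \eqref{reg} has a unique solution. For every $T>0$
\begin{equation}\label{energy-e}
\W(z_\e(T))+\int_0^T\PP(z_\e;\dot u_\e)\,dt=\W(\ell(0),u_0)+\int_0^T\langle\partial_\ell\W(z_\e),\dot\ell\rangle\,dt,
\end{equation}
and there exists $C_T$, independent of $\e$ and $\mu$, such that
\begin{equation}\label{bounds}
\sup_{t\in[0,T]}\|z_\e(t)\|+\int_0^T\PP(z_\e;\dot u_\e)\,dt\le C_T.
\end{equation}
\end{theorem}

\begin{proof}
Local existence and uniqueness follow from Lemma~\ref{lm:N} and the Cauchy--Lipschitz theorem. By \eqref{fenchel} we have $\langle\xi(z_\e),\dot u_\e\rangle=\PP(z_\e;\dot u_\e)$, so the chain rule gives \eqref{energy-e}. By \eqref{convex}, $\W(\ell(t),u)\ge\frac\alpha4\|u\|^2-C$ for $t\le T$. Hence \eqref{energy-e}, \eqref{power}, and Gronwall's lemma give \eqref{bounds}. Since $N$ is bounded on bounded sets, the solution is global.
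\end{proof}

The next lemma excludes oscillations in space.

\begin{lemma}\label{lm:compact}
If $\e_k\to0$ and $t_k\in[0,T]$, then $u_{\e_k}(t_k)$ has a subsequence which converges strongly in $H$.
\end{lemma}

\begin{proof}
We have $\e\dot u_\e=\xi(z_\e)-\zeta_\e$, where $\zeta_\e$ is continuous. By \eqref{bounds}, on $[0,T]$ it takes values in a compact convex set ${\mathcal K}\ni0$ independent of $\e$.

Fix $r_0>0$. For $\bar\ell\in\ell([0,T])$ and $\zeta\in C([0,r_0];{\mathcal K})$ consider the problem
$$
y'=\xi(\bar\ell,y)-\zeta,\qquad y(0)=u_0.
$$
By \eqref{mon} its solution exists on $[0,r_0]$ and stays in a ball independent of $\bar\ell$, $\zeta$, and $r_0$. By Gronwall's lemma, $y\in C([0,r_0];H)$ is a Lipschitz function of $\bar\ell$ and of the primitive $r\mapsto\int_0^r\zeta$, taken with the uniform norm. These primitives are equi-Lipschitz and take values in $r_0{\mathcal K}$, so they form a relatively compact set. Therefore the set ${\mathcal C}(r_0)$ of all values of all these solutions is totally bounded.

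Given $t\le T$, let $r_1:=\min\{r_0,t/\e\}$ and $t_0:=t-\e r_1$. On $[0,r_1]$ we compare $r\mapsto u_\e(t_0+\e r)$ with the solution $y$ corresponding to $\bar\ell=\ell(t)$ and $\zeta(r)=\zeta_\e(t_0+\e\min\{r,r_1\})$. If $\varpi$ is the modulus of continuity of $\ell$ on $[0,T]$, then \eqref{mon} gives
$$
\|u_\e(t)-y(r_1)\|\le e^{-\alpha r_1}\|u_\e(t_0)-u_0\|+C\varpi(\e r_0)\le Ce^{-\alpha r_0}+C\varpi(\e r_0),
$$
because $t_0=0$ when $r_1<r_0$. Thus $\limsup_k{\rm dist}(u_{\e_k}(t_k),{\mathcal C}(r_0))\le Ce^{-\alpha r_0}$. As $r_0$ is arbitrary, the sequence is totally bounded.
\end{proof}

\subsection{Rescaling of time}
The function
$$
s_\e(t):=t+\Lambda(t)+\int_0^t\PP(z_\e;\dot u_\e)\,dt'
$$
is a homeomorphism of $[0,+\infty)$. We denote its inverse by $\ts_\e$, and set
$$
\zs_\e=(\ls_\e,\us_\e):=z_\e\circ\ts_\e,\qquad\Ds_\e(s):=\int_0^s\PP(\zs_\e;\us_\e')\,ds'.
$$
By the homogeneity of $\PP$,
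\begin{equation}\label{clock}
\ts_\e(s)+\Lambda(\ts_\e(s))+\Ds_\e(s)=s.
\end{equation}
The three terms on the left are nondecreasing, so $\ts_\e$, $\ls_\e$, and $\Ds_\e$ are $1$-Lipschitz. The function $\us_\e$ is locally Lipschitz, with a constant depending on $\e$. Since $\ts_\e(s)\le s$, the curves $\zs_\e$ are bounded on bounded intervals, uniformly in $\e$. Equality \eqref{energy-e} becomes
\begin{equation}\label{energy-s}
\W(\zs_\e(b))+\Ds_\e(b)-\Ds_\e(a)=\W(\zs_\e(a))+\int_a^b\langle\partial_\ell\W(\zs_\e),\ls_\e'\rangle\,ds.
\end{equation}
We also have
$$
\W(\zs_\e(b))=\W(\ls_\e(a),\us_\e(b))+\int_a^b\langle\partial_\ell\W(\ls_\e(s),\us_\e(b)),\ls_\e'(s)\rangle\,ds.
$$
Together with \eqref{convex}, these two identities give
\begin{equation}\label{step}
\begin{split}
&\tfrac\alpha2\|\us_\e(b)-\us_\e(a)\|^2+\Ds_\e(b)-\Ds_\e(a)\\
&\qquad\le\langle\xi(\zs_\e(a)),\us_\e(b)-\us_\e(a)\rangle+L(b-a)\max_{s\in[a,b]}\|\us_\e(s)-\us_\e(b)\|.
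\end{split}
\end{equation}

\section{The H\"older estimate}

In this section we prove the estimate which excludes oscillations in time.

\begin{theorem}\label{thm:holder}
For every $S>0$ there exists $M_S>0$, independent of $\e$, such that
$$
\|\zs_\e(s)-\zs_\e(s')\|\le M_S|s-s'|^{1/2}\qquad\hbox{for all }s,s'\in[0,S].
$$
\end{theorem}

We fix $S$ and a closed ball of $Z$ containing all the sets $\zs_\e([0,S])$. All states considered below lie in this ball. Constants may depend on $S$ and on the data, but not on $\e$.

To treat friction and viscosity together, we add to $\Ga$ a point $*$ of unit mass and call the resulting space $\Ga_*$. We extend $G(z)$ and $F(z)$ to functions $G_*(z)$ and $F_*(z)$ on $\Ga_*$, giving both the value $\delta(z)$ at $*$. For $v\in H$, let $[v]$ be the function equal to $|\gamma v|$ on $\Ga$ and to $\|v\|$ at $*$. Then $G_*$ is Lipschitz continuous with values in $L^q(\Ga_*)$, and
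\begin{equation}\label{star}
\PP(z;v)=\int_{\Ga_*}F_*(z)[v]\,dx,\qquad\|[v]\|_q\le C\|v\|,\qquad F_*\le C(G_*+G_*^m).
\end{equation}

For $h>0$ and $0<\lambda<1$ we measure the set where $G_*(z)$ is comparable to $h$ by
$$
\omega_\lambda(z,h):=\big|\{x\in\Ga_*:\lambda h\le G_*(z)(x)\le h/\lambda\}\big|.
$$
Chebyshev's inequality, applied to the set $\{|G_*(z)-G_*(z')|>\lambda h/2\}$, shows that
\begin{equation}\label{window}
\|z-z'\|\le\kappa h\quad\Longrightarrow\quad\omega_\lambda(z,h)\le\omega_{\lambda/2}(z',h)+(2L\kappa/\lambda)^q.
\end{equation}
We set $\beta:=1-(m+1)/q$, which belongs to $(0,1)$ by \eqref{exponents}. The next lemma estimates the error made by freezing the friction bound on an interval.

\begin{lemma}\label{lm:freeze}
Let $[a,b]\subset[0,S]$ and $0<h\le h_0$. Assume that
\begin{equation}\label{hyp}
\|\zs_\e(s)-\zs_\e(s')\|\le h\Big(\frac{|s-s'|}{b-a}\Big)^{1/2}\qquad\hbox{for all }s,s'\in[a,b].
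\end{equation}
Then for all $\eta,\lambda\in(0,1)$
\begin{equation}\label{freeze}
\begin{split}
&(1-\eta)^m\,\PP\big(\zs_\e(a);\us_\e(b)-\us_\e(a)\big)\le\Ds_\e(b)-\Ds_\e(a)\\
&\qquad+Ch^2\Big\{\lambda+\eta^{-m}\big(\omega_\lambda(\zs_\e(a),h)+(\lambda/\eta)^q\big)^\beta\Big\},
\end{split}
\end{equation}
where $C$ depends on $h_0$, but not on $a$, $b$, $h$, $\eta$, $\lambda$.
\end{lemma}

\begin{proof}
We write $v:=\us_\e(b)-\us_\e(a)$, $G_s:=G_*(\zs_\e(s))$, and $F_s:=F_*(\zs_\e(s))$. Note that $\|v\|\le h$. Lemma~\ref{lm:chain}, applied on $\Ga_*$, provides $O$ with $\|O\|_q\le Ch$ and $|G_s-G_a|\le O$ for every $s\in[a,b]$. Let $B:=\{O>\eta G_a\}$.

Outside $B$ we have $G_s\ge(1-\eta)G_a$, hence $F_s\ge(1-\eta)^mF_a$. Since $w\mapsto\int_{\Ga_*\setminus B}F_a[w]\,dx$ is a continuous seminorm on $H$, we obtain
$$
(1-\eta)^m\int_{\Ga_*\setminus B}F_a[v]\,dx\le\int_a^b\!\!\int_{\Ga_*}F_s[\us_\e'(s)]\,dx\,ds=\Ds_\e(b)-\Ds_\e(a).
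$$

On $B_1:=B\cap\{G_a<\lambda h\}$ we have $F_a\le C\lambda h$, by \eqref{star} and $h\le h_0$. Thus $\int_{B_1}F_a[v]\,dx\le C\lambda h^2$.

At a point of $B_2:=B\setminus B_1$, either $\lambda h\le G_a\le h/\lambda$ or $O>\eta h/\lambda$. Therefore
$$
|B_2|\le\omega_\lambda(\zs_\e(a),h)+C(\lambda/\eta)^q.
$$
Moreover $F_a\le C\eta^{-m}(O+O^m)$ on $B_2$, and $\|O+O^m\|_{q/m}\le Ch$. H\"older's inequality with exponents $q/m$, $q$, $1/\beta$ gives $\int_{B_2}F_a[v]\,dx\le C\eta^{-m}h^2|B_2|^\beta$. The sum of the three estimates gives \eqref{freeze}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
We omit the subscript $\e$. For every nondegenerate closed interval $I\subset[0,S]$ let
$$
M(I):=\sup\Big\{\frac{\|\zs(s)-\zs(s')\|}{|s-s'|^{1/2}}:s,s'\in I,\ s\ne s'\Big\}.
$$
This number is finite because $\zs$ is Lipschitz continuous.

\medskip\noindent{\it Step 1. A large H\"older constant determines a scale.\/}
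We claim that there are constants $M_0>0$, $\omega_0>0$, and $\lambda\in(0,1)$ with the following property. If $M(I)\ge M_0$, there exists $[a,b]\subset I$, with $a<b$, such that $h:=M(I)(b-a)^{1/2}$ satisfies
\begin{equation}\label{scale}
\|\zs(b)-\zs(a)\|\ge h/2\qquad\hbox{and}\qquad\omega_\lambda(\zs(a),h)\ge\omega_0.
\end{equation}

By the definition of $M(I)$ we can choose $a<b$ so that the first inequality holds. Then $h\le h_0$, where $h_0$ is twice the diameter of our ball, and \eqref{hyp} is satisfied. By \eqref{step} and \eqref{fenchel}, and since $\ls$ is $1$-Lipschitz,
$$
\|\zs(b)-\zs(a)\|^2\le C(b-a)+C\,\PP\big(\zs(a);\us(b)-\us(a)\big).
$$
We apply Lemma~\ref{lm:freeze} with $\eta=1/2$ and use $\Ds(b)-\Ds(a)\le b-a=h^2/M(I)^2$. Dividing by $h^2$ we obtain, for every $\lambda\in(0,1)$,
$$
\tfrac14\le C_1\Big\{M(I)^{-2}+\lambda+\big(\omega_\lambda(\zs(a),h)+\lambda^q\big)^\beta\Big\}.
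$$
The claim follows if $M_0$, $\lambda$, $\omega_0$ are chosen so that $C_1\{M_0^{-2}+\lambda+(\omega_0+\lambda^q)^\beta\}<1/4$.

\medskip\noindent{\it Step 2. Construction of many scales.\/}
We fix $\kappa>0$ and an integer $p$ such that
$$
\kappa<\lambda^2/16,\qquad(2L\kappa/\lambda)^q\le\omega_0/2,\qquad p\,\omega_0/2>|\Ga_*|.
$$
These numbers do not depend on $\e$. We shall prove that $M([0,S])<\kappa^{-p}M_0$.

Assume the contrary, and set $I_1:=[0,S]$. Suppose that $1\le j\le p$ and that $I_j$ has been defined, with $M(I_j)\ge\kappa^{j-1-p}M_0$. Let $[a_j,b_j]\subset I_j$ and $h_j$ be given by Step~1. As $\kappa<1/2$, there is a first point $c_j\in(a_j,b_j]$ at which $\|\zs(c_j)-\zs(a_j)\|=\kappa h_j$. We set $I_{j+1}:=[a_j,c_j]\subset I_j$. Then
$$
M(I_{j+1})\ge\frac{\kappa h_j}{(b_j-a_j)^{1/2}}=\kappa M(I_j),
$$
so the construction can be continued. By the choice of $c_j$,
\begin{equation}\label{near}
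\|\zs(s)-\zs(a_j)\|\le\kappa h_j\qquad\hbox{for every }s\in I_{j+1}.
\end{equation}
For $j<p$, \eqref{near} and the first inequality in \eqref{scale} give $h_{j+1}\le4\kappa h_j$. Since $\kappa<\lambda^2/16$, the intervals $[\lambda h_j/2,\,2h_j/\lambda]$, $1\le j\le p$, are pairwise disjoint.

\medskip\noindent{\it Step 3. Conclusion.\/}
Let $\bar s\in I_{p+1}$. Then $\bar s\in I_{j+1}$ for every $j\le p$. By \eqref{near}, \eqref{window}, and \eqref{scale} we have $\omega_{\lambda/2}(\zs(\bar s),h_j)\ge\omega_0/2$ for $1\le j\le p$. These numbers are the measures of $p$ pairwise disjoint subsets of $\Ga_*$, which contradicts the choice of $p$.
\end{proof}

\section{Quasistatic evolution}\label{sec:qs}

\subsection{Definition and properties}
An evolution is described by a curve in the space of times and displacements. A jump is an arc along which the time is constant.

\begin{definition}\label{def:qs}
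A {\em quasistatic evolution\/} with load $\ell$ and initial datum $u_0$ is a continuous curve $(\ts,\us)\colon[0,+\infty)\to[0,+\infty){\times}H$, with $\ts$ nondecreasing and surjective and $\us(0)=u_0$, such that $\zs:=(\ell\circ\ts,\us)$ satisfies the following conditions:
\begin{itemize}
\item[(ev1)] {\it stress constraint or fast dynamics:\/} for every $s$, either $\zs(s)$ is stable, or there is a neighbourhood of $s$ in which $\ts$ is constant, $\us$ is of class $C^1$, and $\us'$ is a positive multiple of $N(\zs)$;
\item[(ev2)] {\it slip rule:\/} for all $a<b$ the following integrals exist and coincide:
$$
\int_a^b\langle\xi(\zs),d\us\rangle=\int_a^b\PP(\zs;d\us)=:\D(a,b);
$$
\item[(ev3)] {\it energy balance:\/} for all $a<b$
$$
\W(\zs(b))+\D(a,b)=\W(\zs(a))+\int_a^b\langle\partial_\ell\W(\zs),d(\ell\circ\ts)\rangle.
$$
\end{itemize}
\end{definition}

\begin{remark}\label{rm:local}
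Condition (ev2) expresses Coulomb's law locally on $\Ga$. Suppose that $\zs$ is stable on $[a,b]$, so that $\xi(\zs(s))=\gamma^*\vartheta(s)$ with $|\vartheta(s)|\le F(\zs(s))$. In the applications $\vartheta=-\sigma_\tau$. If $w_i:=\gamma(\us(s_{i+1})-\us(s_i))$ are the slip increments, (ev2) gives
$$
\lim_{|\pi|\to0}\sum_i\int_\Ga\big(F(\zs(s_i))|w_i|-\vartheta(s_i)\cdot w_i\big)\,dx=0,
$$
and all integrands are nonnegative. In particular there is no slip on a subset of $\Ga$ where $F-|\vartheta|$ stays above a positive constant. If $\us$ is absolutely continuous, we obtain $\vartheta\cdot\gamma\us'=F|\gamma\us'|$ a.e., which is (sf5). Conversely, every classical solution on $[0,+\infty)$ is a quasistatic evolution with $\ts(s)=s$.
\end{remark}

\subsection{The existence result}
We can now pass to the limit as $\e\to0$.

\begin{theorem}\label{thm:main}
Every sequence $\e_k\to0$ has a subsequence along which $(\ts_{\e_k},\us_{\e_k})$ converges in $\R{\times}H$, locally uniformly, to a quasistatic evolution $(\ts,\us)$. The function $\ts$ is $1$-Lipschitz, $\us$ is locally H\"older continuous with exponent $1/2$, and
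\begin{equation}\label{normalization}
\ts(s)+\Lambda(\ts(s))+\D(0,s)=s\qquad\hbox{for every }s>0.
\end{equation}
\end{theorem}

\begin{proof}
We write $k$ in place of $\e_k$.

\medskip\noindent{\it Step 1. Compactness.\/}
By Theorem~\ref{thm:holder}, Lemma~\ref{lm:compact}, and the Arzel\`a--Ascoli theorem, a subsequence of $(\ts_k,\us_k)$ converges locally uniformly to a curve $(\ts,\us)$ with the stated regularity. By \eqref{bounds} the sequence $s_k(T)$ is bounded for every $T$, so $\ts$ is surjective. By \eqref{clock}, $\Ds_k$ converges locally uniformly to
$$
\Ds(s):=s-\ts(s)-\Lambda(\ts(s)).
$$
Moreover $\ls_k\to\ls:=\ell\circ\ts$ locally uniformly, and $\ls_k'\rightharpoonup\ls'$ weakly in $L^2(0,S;Y)$ for every $S$. Therefore \eqref{energy-s} and \eqref{step} hold for $\zs$ and $\Ds$. Conditions (ev2), (ev3), and \eqref{normalization} will follow once we show that both integrals in (ev2) equal $\Ds(b)-\Ds(a)$.

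\medskip\noindent{\it Step 2. The fast dynamics.\/}
Assume $\delta(\zs(\bar s))>0$. Then $\delta(\zs_k)\ge c>0$ on a compact interval $I$, which is a neighbourhood of $\bar s$ in $[0,+\infty)$, for all large $k$. By \eqref{reg} and \eqref{fenchel}, a.e.\ in $I$ we have
$$
\ts_k'=\frac{\e_k\Ds_k'}{\langle\xi(\zs_k),N(\zs_k)\rangle}\le\frac{\e_k}{c^2},\qquad\us_k'=\frac{\Ds_k'\,N(\zs_k)}{\langle\xi(\zs_k),N(\zs_k)\rangle}.
$$
Hence $\ts$ is constant on $I$. Since $\Ds_k'\le1$, \eqref{clock} then implies $\Ds_k'\to1$ in $L^1(I)$. Passing to the limit, we find $\us'=N(\zs)/\langle\xi(\zs),N(\zs)\rangle$ on $I$. This proves (ev1).

\medskip\noindent{\it Step 3. Upper bound for the sums.\/}
Let $\pi=(s_i)$ be a partition of $[a,b]\subset[0,S]$. We set
$$
\theta_i:=s_{i+1}-s_i,\qquad h_i:=M_S\theta_i^{1/2},\qquad v_i:=\us(s_{i+1})-\us(s_i).
$$
We fix $\eta,\lambda,\kappa\in(0,1)$ and define
$$
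f_\pi(s):=\big|\{x\in\Ga_*:0<G_*(\zs(s))(x)\le2M_S|\pi|^{1/2}/\lambda\}\big|.
$$
This function is measurable, being a difference of two lower semicontinuous functions. It is bounded by $|\Ga_*|$ and tends to $0$ at every $s$ as $|\pi|\to0$. Hence
\begin{equation}\label{fpi}
\lim_{|\pi|\to0}\int_0^Sf_\pi\,ds=0.
\end{equation}

For fixed $\pi$ and large $k$ we have $\|\zs_k(s_i)-\zs(s)\|\le2\kappa h_i$ for every $i$ and every $s\in[s_i,s_i+\kappa^2\theta_i]$. For these $s$, \eqref{window} gives
$$
\omega_\lambda(\zs_k(s_i),h_i)\le f_\pi(s)+(4L\kappa/\lambda)^q.
$$
Averaging in $s$ and summing over $i$, we obtain
$$
\sum_i\theta_i\,\omega_\lambda(\zs_k(s_i),h_i)\le A:=\kappa^{-2}\int_0^Sf_\pi\,ds+S(4L\kappa/\lambda)^q.
$$
By Theorem~\ref{thm:holder} we can apply Lemma~\ref{lm:freeze} on each $[s_i,s_{i+1}]$, with $h=h_i$ and $h_0=M_SS^{1/2}$. We sum over $i$, use Jensen's inequality for the concave function $r\mapsto r^\beta$, and let $k\to\infty$. The result is
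$$
(1-\eta)^m\sum_i\PP(\zs(s_i);v_i)\le\Ds(b)-\Ds(a)+C\Big\{\lambda+\eta^{-m}\big(A+(\lambda/\eta)^q\big)^\beta\Big\}.
$$
We now let $|\pi|$, $\kappa$, $\lambda$, and $\eta$ tend to $0$, in this order. By \eqref{fpi},
\begin{equation}\label{upper}
\limsup_{|\pi|\to0}\sum_i\PP(\zs(s_i);v_i)\le\Ds(b)-\Ds(a).
\end{equation}

\medskip\noindent{\it Step 4. Lower bound for the sums.\/}
We sum the limit form of \eqref{step} over the intervals of $\pi$. By the H\"older continuity of $\us$ and by \eqref{fenchel},
$$
\Ds(b)-\Ds(a)-C|\pi|^{1/2}\le\sum_i\langle\xi(\zs(s_i)),v_i\rangle\le\sum_i\PP(\zs(s_i);v_i).
$$
Together with \eqref{upper}, this shows that both sums converge to $\Ds(b)-\Ds(a)$.
\end{proof}

\subsection{The evolution in the original time}
Let $(\ts,\us)$ and the subsequence $\e_k$ be given by Theorem~\ref{thm:main}. For $t\ge0$ we write $\ts^{-1}(t)=[s_-(t),s_+(t)]$ and define
$$
u(t):=\us(s_-(t)),\qquad z(t):=(\ell(t),u(t)),\qquad J:=\{t:s_-(t)<s_+(t)\}.
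$$
The set $J$ is at most countable.

\begin{theorem}\label{thm:real}
The function $u$ has the following properties.
\begin{itemize}
\item[(a)] It is left-continuous, has right limits, and $u(0)=u_0$. For every $T$ the sums $\sum_i\|u(t_{i+1})-u(t_i)\|^2$ are bounded over all partitions of $[0,T]$.
\item[(b)] The state $z(t)$ is stable for every $t>0$.
\item[(c)] Its set of discontinuities is $J$. For $t\in J$ the arc $\us|_{[s_-(t),s_+(t)]}$ joins $u(t)$ to $u(t+)$, and the energy decreases along it by $s_+(t)-s_-(t)$.
\item[(d)] We have $u_{\e_k}(t)\to u(t)$ strongly in $H$ for every $t\notin J$.
\item[(e)] If $[a,b]\cap J=\emptyset$, then $\int_a^b\langle\xi(z),du\rangle=\int_a^b\RR(z;du)$. If in addition $u$ is absolutely continuous on $[a,b]$, it is a classical solution there.
\end{itemize}
\end{theorem}

\begin{proof}
The function $s_-$ is increasing and left-continuous, and its right limit is $s_+$. So (a) follows from the H\"older continuity of $\us$.

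The function $\ts$ is not constant in any neighbourhood of $s_+(t)$, nor in any neighbourhood of $s_-(t)$ if $t>0$. By (ev1) the corresponding states are stable, which gives (b).

On $[s_-(t),s_+(t)]$ the load is constant, so (ev3) and \eqref{normalization} show that $\W(\zs(s))+s$ is constant. Hence $u(t+)\ne u(t)$ for $t\in J$, which proves (c).

Every cluster point $s$ of the bounded sequence $s_{\e_k}(t)$ satisfies $\ts(s)=t$. This gives (d).

If $[a,b]\cap J=\emptyset$, then $s_-$ is a homeomorphism of $[a,b]$ onto an interval where $\zs$ is stable, and there $\PP=\RR$. Thus the identity in (e) follows from (ev2). If $u$ is absolutely continuous, the nonnegative function $\RR(z;\dot u)-\langle\xi(z),\dot u\rangle$ has integral zero, which gives \eqref{vi}.
\end{proof}

More regularity is available in two cases. The proof differentiates the viscous equation in time, as in \cite{MZ}. Part (b) recovers the classical results for small friction.

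\begin{proposition}\label{prop:bv}
Let $T>0$.
\begin{itemize}
\item[(a)] If $m>1$, then $\int_0^T\|\dot u_\e\|\,dt$ is bounded independently of $\e$. Hence $u$ has bounded variation on $[0,T]$, and $(\ts,\us)$ is locally Lipschitz after a change of parameter.
\item[(b)] If $(\ell(0),u_0)$ is stable and $\|\mu\|_\infty$ is small enough, depending on $T$ and on the other data, then $u$ is a classical solution on $[0,T)$.
\end{itemize}
\end{proposition}

\begin{proof}
The functions $v:=\dot u_\e$, $\xi:=\xi(z_\e)$, and $G:=G(z_\e)$ are absolutely continuous with values in reflexive spaces. Let $t\in(0,T)$ be a point where they and $\ell$ are differentiable. By \eqref{normal} the function
$$
t'\mapsto\RR(z_\e(t');v(t))-\langle\xi(t')-\e v(t'),v(t)\rangle
$$
is nonnegative and vanishes at $t$. Its derivative at $t$ is therefore zero:
$$
\e\langle\dot v,v\rangle-\langle\dot\xi,v\rangle=-m\int_\Ga\mu\,G^{m-1}\dot G\,|\gamma v|\,dx.
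$$
By \eqref{mon} we have $-\langle\dot\xi,v\rangle\ge\alpha\|v\|^2-L\|\dot\ell\|\|v\|$. Moreover $\|\dot G\|_q\le L(\|\dot\ell\|+\|v\|)$. Let $\psi:=\mu G^{m-1}|\gamma v|$ and $q':=q/(q-1)<q/m$. Since $\|\psi\|_{q/m}\le C\|\mu\|_\infty\|v\|$, we obtain for a.e.\ $t$
\begin{equation}\label{rate}
\e\tfrac{d}{dt}\|v\|+\alpha\|v\|\le C(1+\|\mu\|_\infty)\|\dot\ell\|+C\|\psi\|_{q'},
\end{equation}
with $C$ independent of $\e$ and $\mu$. (On the set where $v=0$ the left-hand side vanishes a.e.)

(a) Let $\eta>0$. On $\{G\le\eta\}$ we have $\psi\le C\eta^{m-1}|\gamma v|$. On $\{G>\eta\}$ the $L^1$ norm of $\psi$ is at most $\RR(z_\e;v)/\eta$, and we interpolate between $L^1$ and $L^{q/m}$. This gives
$$
\|\psi\|_{q'}\le C(\eta^{m-1}+\eta)\|v\|+C_\eta\RR(z_\e;v).
$$
For small $\eta$ the first term is absorbed in \eqref{rate}. We integrate in time, using \eqref{bounds} and $\e\|v(0)\|=\delta(\ell(0),u_0)$, and obtain the bound. The other assertions follow from the lower semicontinuity of the length.

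(b) For small $\|\mu\|_\infty$ the last term in \eqref{rate} is at most $\frac\alpha2\|v\|$. Since $v(0)=0$,
$$
\|v(t)\|\le\frac C\e\int_0^te^{-\alpha(t-t')/(2\e)}\|\dot\ell(t')\|\,dt'.
$$
The right-hand side converges in $L^1(0,T)$ to a multiple of $\|\dot\ell\|$. By parts (a) and (d) of Theorem~\ref{thm:real}, $u$ is absolutely continuous on $[0,T]$. The conclusion follows from parts (c) and (e).
\end{proof}

\section{The three contact models}\label{sec:models}

For the continuum models we use the surface measure on $\Ga$ and set
$$
V:=\{v\in H^1(\Om;\R^d):v=0\hbox{ on }\Ga_0\},\qquad a(u,v):=\int_\Om{\mathbb C}Eu:Ev\,dx.
$$
The tensor ${\mathbb C}$ is measurable, bounded, symmetric, and uniformly positive definite, so $a$ is coercive by Korn's inequality. The loads define $\ell(t)\in Y:=V^*$, and $\gamma v:=v_\tau$. We assume that $g$, $c$, $\mu$ are nonnegative elements of $L^\infty(\Ga)$. The trace is bounded into $L^q$, and compact into $L^r$ for $r<q$, with $q=4$ if $d=3$ and with any finite $q$ if $d=2$.

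\subsection{Normal compliance}
Let $m_0,m\ge1$. If $d=3$ we assume $m_0\le3$ and $m<3$, and if $d=2$ we take $q>1+\max\{m_0,m\}$. We set $H:=V$ and
\begin{gather*}
\W(\ell,u):=\tfrac12a(u,u)+\frac1{m_0+1}\int_\Ga c\,((u_n-g)^+)^{m_0+1}\,dx-\langle\ell,u\rangle,\\
G(\ell,u):=(u_n-g)^+.
\end{gather*}
The boundary term is convex. Since $m_0+1\le q$, its derivative is Lipschitz continuous on bounded sets. Hence the assumptions of Subsection~\ref{sub:mech} hold, and \eqref{vi} is the usual weak form of (NC). If the scalar product of $H$ is $\int_\Om{\mathbb B}Eu:Ev\,dx$, with ${\mathbb B}$ as ${\mathbb C}$ above, then \eqref{reg} is the same problem for the Kelvin--Voigt law $\sigma={\mathbb C}Eu+\e{\mathbb B}E\dot u$.

\subsection{Signorini contact}
For (SN) we assume that $n$ coincides on $\Ga$ with a Lipschitz vector field $\tilde n$ on $\overline\Om$, as is the case for a $C^{1,1}$ boundary. For (SD), $V$ is the finite dimensional space of nodal displacements, $a$ is any symmetric positive definite form, and $\Ga$ is the set of contact nodes with the counting measure. In both cases we take $m=1$ and $q=4$.

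Let $V_0:=\{v\in V:v_\tau=0\hbox{ on }\Ga\}$ and $V_1:=\{v\in V:v_n=0\hbox{ on }\Ga\}$. Then $V=V_0+V_1$. This is obvious for (SD), while for (SN) we have $(v\cdot\tilde n)\tilde n\in V_0$ and $v-(v\cdot\tilde n)\tilde n\in V_1$. Let $H$ be the orthogonal complement of $V_0\cap V_1$ in $V_1$. Then $V=H\oplus V_0$ with bounded projections, and the elements of $H$ parametrize the tangential displacements on $\Ga$.

We eliminate the remaining variables by setting
\begin{equation}\label{reduced}
\W(\ell,u):=\min\big\{\tfrac12a(u+y,u+y)-\langle\ell,u+y\rangle:y\in V_0,\ y_n\le g\hbox{ on }\Ga\big\}.
\end{equation}
Let $y(z)$ be the minimizer. The displacement of the body is $U(z):=u+y(z)$. The Euler inequality of \eqref{reduced} is the weak form of (sf1), (sf2), and of the Signorini conditions. The normal stress is the functional $\rho(z)\in V_0^*$ given by
$$
\langle\rho(z),y\rangle:=a(U(z),y)-\langle\ell,y\rangle,
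$$
which equals $\int_\Ga\sigma_ny_n\,dx$ for smooth fields.We set $G(z):=|{\mathcal S}\rho(z)|$, where ${\mathcal S}\colon V_0^*\to L^4(\Ga)$ is any bounded linear operator. For (SN) the standard choice is $({\mathcal S}\rho)(x):=\langle\rho,\chi(x,\cdot)\tilde n\rangle$, where $\chi$ is a smooth nonnegative averaging kernel with $\chi(x,\cdot)=0$ on $\Ga_0$. For (SD), $({\mathcal S}\rho)(x)$ is the value of $\rho$ on the unit normal displacement of the node $x$. This is the nodal reaction, so the law $F=\mu|\sigma_n|$ is exact.

\begin{lemma}
These choices satisfy the assumptions of Subsection~\ref{sub:mech}.
\end{lemma}

\begin{proof}
Let $\Delta$ denote the difference between the values at two states $z'$ and $z$. Adding the two Euler inequalities, we obtain
\begin{equation}\label{euler}
a(\Delta U,\Delta y)\le\langle\Delta\ell,\Delta y\rangle.
\end{equation}
Hence $y$, $U$, $\rho$, and $G$ are Lipschitz continuous.

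We use $y(z)$ as a competitor for $\W(z')$, and $y(z')$ as a competitor for $\W(z)$. This gives
$$
\Delta\W=a(U(z),\Delta u)-\langle\ell,\Delta u\rangle-\langle\Delta\ell,U(z)\rangle+O(\|\Delta z\|^2).
$$
Thus $\W$ has a Lipschitz continuous derivative, \eqref{power} holds, and $\langle\xi(z),v\rangle=\langle\ell,v\rangle-a(U(z),v)$ for $v\in H$.

If $\Delta\ell=0$, \eqref{euler} yields
$$
-\langle\Delta\xi,\Delta u\rangle=a(\Delta U,\Delta u)\ge a(\Delta U,\Delta U)\ge\alpha\|\Delta u\|^2,
$$
because the projection onto $H$ is bounded. This is \eqref{mon}.
\end{proof}

Since $\gamma U=\gamma u$, inequality \eqref{vi} is the weak form of (sf4) and (sf5) for the displacement $U$. We have proved the following result.

\begin{theorem}\label{thm:models}
Consider any of the models {\rm(NC)}, {\rm(SN)}, {\rm(SD)}, under the assumptions of this section. For every nonnegative $\mu\in L^\infty(\Ga)$, every load $\ell\in W^{1,1}_{loc}([0,+\infty);V^*)$, and every $u_0\in H$ there exists a quasistatic evolution. It is a limit of solutions of the regularized problems, and it has the properties stated in Theorems~\ref{thm:main} and~\ref{thm:real}. For {\rm(NC)} with $m>1$ it has locally finite length.
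\end{theorem}

\section{An example with a jump}\label{sec:ex}

The following instance of (SD) is a variant of the examples in \cite{Kla} and \cite{MMG}. There is one node, with tangential displacement $w$ and distance $y\ge0$ from the obstacle. The energy at time $t$ is
$$
w^2-wy+\tfrac12y^2-tw+y.
$$
We take $H=\R$ with the Euclidean norm, $w(0)=0$, and $\mu>2$. Minimization in $y$ gives $y=(w-1)^+$, and the normal reaction is $(1-w)^+$. Therefore
$$
\xi=t-2w+(w-1)^+,\qquad F=\mu(1-w)^+.
$$

The state $w=0$ is stable for $t\le\mu$, with $|\xi|<F$ for $t<\mu$. For $0\le w<1$ we have $\xi-F=t-\mu+(\mu-2)w$. Hence, for $t>\mu$, the only stable state with $w\ge0$ is $w=t-1$. Since $\xi>0$ for $w<0$, neither a classical nor a regularized solution can become negative.

A classical solution vanishes on $[0,\mu]$, and would have to equal $t-1$ for $t>\mu$. So there is no classical solution beyond $t=\mu$. By Theorem~\ref{thm:real}, the limit of the regularized solutions is
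$$
w(t)=0\quad\hbox{for }t\le\mu,\qquad w(t)=t-1\quad\hbox{for }t>\mu.
$$
The jump follows the orbit from $0$ to $\mu-1$ of the fast dynamics
$$
w'=\begin{cases}(\mu-2)w&\hbox{if }0\le w\le1,\\ \mu-1-w&\hbox{if }w\ge1.\end{cases}
$$
The node slides, detaches at $w=1$, and completes the jump without touching the obstacle. Friction dissipates the amount $\mu/2$, and the viscous term $\delta\,|dw|$ dissipates the further amount $(\mu-1)(\mu-2)/2$.

On the last part of the jump, the energy exceeds its final value by $\frac12(\mu-1-w)^2$. By Theorem~\ref{thm:real}(c) and its proof,
$$
\mu-1-\us(s)=\sqrt{2(s_+(\mu)-s)}
$$
in a left neighbourhood of $s_+(\mu)$. Hence the exponent $1/2$ in Theorem~\ref{thm:holder} cannot be improved.

\begin{thebibliography}{99}

\bibitem{ARS} V.~Agostiniani, R.~Rossi, G.~Savar\'e: Singularly perturbed gradient flows and evolution of critical points in infinite dimensions. Preprint arXiv:2603.17458 (2026).

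\bibitem{And91} L.-E.~Andersson: A quasistatic frictional problem with normal compliance. {\it Nonlinear Anal.\/} {\bf 16} (1991), 347--369.

\bibitem{And00} L.-E.~Andersson: Existence results for quasistatic contact problems with Coulomb friction. {\it Appl. Math. Optim.\/} {\bf 42} (2000), 169--202.

\bibitem{AK} L.-E.~Andersson, A.~Klarbring: A review of the theory of static and quasi-static frictional contact problems in elasticity. {\it Phil. Trans. R. Soc. Lond. A\/} {\bf 359} (2001), 2519--2539.

\bibitem{BFM} J.-F.~Babadjian, G.A.~Francfort, M.G.~Mora: Quasi-static evolution in nonassociative plasticity: the cap model. {\it SIAM J. Math. Anal.\/} {\bf 44} (2012), 245--292.

\bibitem{BI} P.~Ballard, F.~Iurlano: Optimal existence results for the 2d elastic contact problem with Coulomb friction. Preprint.

\bibitem{CPR} M.~Cocu, E.~Pratt, M.~Raous: Formulation and approximation of quasistatic frictional contact. {\it Internat. J. Engrg. Sci.\/} {\bf 34} (1996), 783--798.

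\bibitem{DDMM} G.~Dal Maso, A.~DeSimone, M.G.~Mora, M.~Morini: A vanishing viscosity approach to quasistatic evolution in plasticity with softening. {\it Arch. Ration. Mech. Anal.\/} {\bf 189} (2008), 469--544.

\bibitem{Duv} G.~Duvaut: \'Equilibre d'un solide \'elastique avec contact unilat\'eral et frottement de Coulomb. {\it C. R. Acad. Sci. Paris S\'er. A\/} {\bf 290} (1980), 263--265.

\bibitem{EM} M.A.~Efendiev, A.~Mielke: On the rate-independent limit of systems with dry friction and small viscosity. {\it J. Convex Anal.\/} {\bf 13} (2006), 151--167.

\bibitem{Kla} A.~Klarbring: Examples of non-uniqueness and non-existence of solutions to quasistatic contact problems with friction. {\it Ing.-Arch.\/} {\bf 60} (1990), 529--541.

\bibitem{KMS} A.~Klarbring, A.~Mikeli\'c, M.~Shillor: A global existence result for the quasistatic frictional contact problem with normal compliance. In {\it Unilateral Problems in Structural Analysis IV\/}, Birkh\"auser, Basel, 1991, 85--111.

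\bibitem{MMG} J.A.C.~Martins, M.D.P.~Monteiro Marques, F.~Gastaldi: On an example of non-existence of solution to a quasistatic frictional contact problem. {\it European J. Mech. A Solids\/} {\bf 13} (1994), 113--133.

\bibitem{MSGM} J.A.C.~Martins, F.M.F.~Sim\~oes, F.~Gastaldi, M.D.P.~Monteiro Marques: Dissipative graph solutions for a 2 degree-of-freedom quasistatic frictional contact problem. {\it Internat. J. Engrg. Sci.\/} {\bf 33} (1995), 1959--1986.

\bibitem{MRS} A.~Mielke, R.~Rossi, G.~Savar\'e: Balanced viscosity (BV) solutions to infinite-dimensional rate-independent systems. {\it J. Eur. Math. Soc.\/} {\bf 18} (2016), 2107--2165.

\bibitem{MZ} A.~Mielke, S.~Zelik: On the vanishing-viscosity limit in parabolic systems with rate-independent dissipation terms. {\it Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)\/} {\bf 13} (2014), 67--135.

\bibitem{OM} J.T.~Oden, J.A.C.~Martins: Models and computational methods for dynamic friction phenomena. {\it Comput. Methods Appl. Mech. Engrg.\/} {\bf 52} (1985), 527--634.

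\bibitem{RSS} M.~Rochdi, M.~Shillor, M.~Sofonea: Quasistatic viscoelastic contact with normal compliance and friction. {\it J. Elasticity\/} {\bf 51} (1998), 105--126.

\end{thebibliography}

\end{document}
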